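\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}{Open Problem}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{A short proof that $k$-coloring is faster than $2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inclusion--exclusion gives the chromatic number of an $n$-vertex graph in $O^*(2^n)$ time (Bj\"orklund, Husfeldt and Koivisto, 2009).
Zamir (2021) improved this to $O((2-\eps)^n)$ when a constant fraction of the vertices have bounded degree, and deduced such a bound for $5$-coloring and, using randomization, for $6$-coloring.
Randomized algorithms for every fixed number of colors followed (Zamir, 2026; Pratt, 2026).
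We give a short, self-contained proof that $k$-coloring has a deterministic $O((2-\eps_k)^n)$ algorithm for every $k$. The three results of 2021 follow at once.
The proof is a single induction on $k$, which lists all $k$-colorable supersets of a given large set of vertices.
A separate short argument reproves Zamir's extension to List Coloring, with a better constant.
\end{abstract}

\section{Introduction}

Graph coloring has been a test case for exact exponential algorithms almost since it appeared on Karp's list of NP-complete problems~\cite{Karp}.
A natural point of comparison is satisfiability, where it has been known since 1985 that any fixed bound on the clause width brings the base of the running time below $2$~\cite{MS}.

For coloring, even reaching the base $2$ took thirty years, from Lawler's dynamic program~\cite{Lawler} to the $O^*(2^n)$ algorithm of Bj\"orklund, Husfeldt and Koivisto~\cite{BHK}.
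Smaller bases were found for three and four colors~\cite{BE,FGS}, for graphs of bounded degree~\cite{BHKK}, and for graphs of bounded average degree~\cite{GKM}.
Zamir~\cite{Z21} broke the $2^n$ barrier for five colors, and for six colors with a randomized algorithm.
Both results rest on his main theorem, which concerns the following graphs.

\begin{definition}
An $n$-vertex graph is \emph{$(\alpha,\Delta)$-bounded} if $\alpha n$ or more of its vertices have degree at most $\Delta$.
\end{definition}

\begin{theorem}[Zamir~\cite{Z21}]\label{thm:bounded}
Fix $\alpha,\Delta>0$. For some $\eps>0$, the chromatic number of an $(\alpha,\Delta)$-bounded graph can be computed deterministically in $O((2-\eps)^n)$ time.
\end{theorem}

The original proof combines a two-level inclusion--exclusion, its adaptation to precolored vertices, and a removal lemma for set systems.
Reaching five and six colors then takes two reductions to list coloring, the second based on random contractions, and the $4$-list-coloring algorithm of Beigel and Eppstein~\cite{BE}.

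In 2026, Zamir~\cite{Z26} and Pratt~\cite{Pratt} independently gave randomized $O((2-\eps_k)^n)$ algorithms for every $k$.
The proof in~\cite{Z26} takes the list version of Theorem~\ref{thm:bounded} as a black box, and adds a sampling reduction and tools from~\cite{Z23}.
Still more recently, manuscripts of OpenAI and Anthropic have reported a refutation of the Exponential Time Hypothesis (see~\cite{KKN,YS}).
If correct, they give subexponential algorithms for $k$-coloring by way of a general satisfiability algorithm, which is stronger than any bound here.
We use none of these results. Our aim is a simple proof, and we find it by going directly to the general statement.

\begin{theorem}\label{thm:k}
Fix $k\ge1$. For some $\eps_k>0$, there is a deterministic $O((2-\eps_k)^n)$ time algorithm for $k$-coloring.
\end{theorem}

The cases $k=5,6$ are the headline results of~\cite{Z21}, now without randomization, and Theorem~\ref{thm:bounded} follows in one paragraph.
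Apart from standard inclusion--exclusion, the proof has one ingredient.

\begin{lemma}\label{lem:count}
For every $\tau>0$ there is $\gamma>0$ such that the following holds for every $n$-vertex graph and every set $W$ of its vertices.
At most $2^{(1-\gamma)n}$ vertex sets dominate $W$ while having no subset of size at most $\tau n$ that dominates $W$.
\end{lemma}

Zamir also extended Theorem~\ref{thm:bounded} to lists drawn from an unbounded palette. We reprove this too, by an independent argument.

\begin{theorem}[Zamir~\cite{Z21}]\label{thm:list}
Fix $k,\alpha,\Delta>0$. For some $\eps>0$, list coloring of $(\alpha,\Delta)$-bounded graphs with lists of size at most $k$, over any palette, can be solved deterministically in $O((2-\eps)^n)$ time.
\end{theorem}

That argument is also a second short proof of Theorem~\ref{thm:bounded}.
It gives $\eps=\alpha\cdot2^{-O(\Delta^2)}$ there, whereas the constant obtained in~\cite{Z21} is doubly exponentially small in $\Delta$.

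\paragraph{Sources of the ideas.}
Restricting inclusion--exclusion to dominating sets is due to Bj\"orklund, Husfeldt, Kaski and Koivisto~\cite{BHKK}.
Using a small dominating set to deny many vertices a color comes from~\cite{Z21}.
Treating separately the colors that a large set cannot use appears in~\cite{Z23,Z26}.
The exposure process behind Lemma~\ref{lem:count} is modeled on the container algorithm of Kleitman and Winston~\cite{KW}.
What we add is the induction hypothesis (Theorem~\ref{thm:supersets}) and, through Lemma~\ref{lem:count}, a case distinction on vertex \emph{sets} in place of the one on vertex degrees in~\cite{Z21,Z26}.
We know the statement of~\cite{Pratt} but were unable to consult its proof, so overlap with its methods is possible.

\subsection{Organization of the Paper}
Section~\ref{sec:prel} sets up inclusion--exclusion.
Section~\ref{sec:alg} proves Theorems~\ref{thm:k} and~\ref{thm:bounded} from Lemma~\ref{lem:count}, and Section~\ref{sec:count} proves the lemma. This completes the main argument.
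Section~\ref{sec:list} proves Theorem~\ref{thm:list} using only Section~\ref{sec:prel}.
Section~\ref{sec:open} lists two questions.

\section{Preliminaries}\label{sec:prel}

The input is a graph $G$ with vertex set $V=\{v_1,\dots,v_n\}$.
We write $N[v]$ for $v$ together with its neighbors, and $N[X]=\bigcup_{v\in X}N[v]$.
A set $X$ \emph{dominates} $W$ if $W\subseteq N[X]$.
A set $S\subseteq V$ is \emph{$k$-colorable} if it is a union of $k$ independent sets.
The notation $O^*$ hides polynomial factors, and logarithms are in base $2$.
For $0<\eps\le1$, a running time of $O^*(2^{(1-\eps)n})$ is $O((2-\eps/2)^n)$.

We use one fact without proof: for $\tau\le1/2$, at most $2^{h(\tau)n}$ subsets of $V$ have size at most $\tau n$. Here $h$ is the binary entropy function, so $h(\tau)\to0$ as $\tau\to0$.

\subsection{Inverse M\"obius Transform on a Convex Family}
A family $\F\subseteq2^V$ is \emph{convex} if $A\subseteq X\subseteq B$ and $A,B\in\F$ imply $X\in\F$.
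The next lemma is a form of the trimmed M\"obius inversion of~\cite{BHKK}.
Families are stored in search trees, so a lookup takes polynomial time.

\begin{lemma}\label{lem:union}
Given a convex family $\F$ and subfamilies $\A_1,\dots,\A_k\subseteq\F$, we can list the members of $\F$ of the form $A_1\cup\dots\cup A_k$, with $A_j\in\A_j$, in $|\F|\cdot\mathrm{poly}(n,k)$ time.
\end{lemma}

\begin{proof}
Let $a_j(X)$ be the number of members of $\A_j$ contained in $X$.
For $S\in\F$, the number of tuples in $\A_1\times\dots\times\A_k$ with union $S$ is
\begin{equation}\label{eq:ie}
\sum_{X\in\F,\ X\subseteq S}(-1)^{|S\setminus X|}\prod_{j=1}^k a_j(X).
\end{equation}
Indeed, consider a tuple with union $A\subseteq S$. All sets $X$ with $A\subseteq X\subseteq S$ are in $\F$, as they lie between $A_1$ and $S$.
The tuple is counted once for each of them, and the signs cancel unless $A=S$.

Both $a_j$ and~\eqref{eq:ie} have the form $S\mapsto\sum_{X\in\F,\,X\subseteq S}s^{|S\setminus X|}f(X)$ with $s=\pm1$.
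Yates's method evaluates such a sum on all of $\F$ in $n$ passes. Put $f_0=f$ and
\[
f_i(S)=\begin{cases}
f_{i-1}(S)+s\,f_{i-1}(S\setminus\{v_i\})&\text{if $v_i\in S$ and $S\setminus\{v_i\}\in\F$,}\\
f_{i-1}(S)&\text{otherwise.}
\end{cases}
\]
By induction, $f_i(S)$ is the sum of the terms with $S\setminus X\subseteq\{v_1,\dots,v_i\}$.
No term is lost when $S\setminus\{v_i\}\notin\F$, since by convexity that set then has no subset in $\F$.
Thus $f_n$ is the required sum. All numbers have $O(kn)$ bits.
\end{proof}

Taking $\F=2^V$, with every $\A_j$ the family of independent sets, and trying $k=1,\dots,n$ gives the $O^*(2^n)$ chromatic number algorithm of~\cite{BHK}.

\section{Faster Coloring Algorithms for Every $k$}\label{sec:alg}

We begin with an outline. Fix a large set $W$, and suppose that we want all $k$-colorable sets $S\supseteq W$.
There are only $2^{n-|W|}$ candidates, but~\eqref{eq:ie} ranges over all of their subsets.

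Suppose that a small subset of $S$ dominates $W$. Then a small part of one color class has many neighbors in $W$.
These neighbors are cheap to guess, and the other $k-1$ classes form a superset of them. This is the same problem with one color fewer.

Suppose instead that no small subset of $S$ dominates $W$.
We may take the color classes to be maximal in $S$, so only subsets of $S$ that dominate $W$ matter in~\eqref{eq:ie}.
By Lemma~\ref{lem:count} there are few of these, even over all such $S$ together.

\subsection{Listing the $k$-colorable supersets of a large set}

Theorem~\ref{thm:k} is the case $W=V$ of the following statement.

\begin{theorem}\label{thm:supersets}
For every $k\ge1$ and $0<\delta\le1$ there is $\eps>0$ such that, given $G$ and $W\subseteq V$ with $|W|\ge\delta n$, we can list all $k$-colorable supersets of $W$ deterministically in $O^*(2^{(1-\eps)n})$ time.
\end{theorem}

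\begin{proof}
We use induction on $k$. For $k=1$, test each of the at most $2^{(1-\delta)n}$ supersets of $W$ for independence.

Let $k\ge2$ and $\delta'=\delta/(2k)$. Let $\eps'$ be the constant for $k-1$ and $\delta'$, decreased if necessary so that $\eps'\le\delta'$.
Choose $0<\tau\le\delta'$ with $h(\tau)\le\eps'/2$, and let $\gamma$ be given by Lemma~\ref{lem:count}.
Call a set \emph{small} if it has at most $\tau n$ vertices. There are at most $2^{\eps'n/2}$ small sets.
Call a set \emph{heavy} if it has a small subset that dominates $W$, and \emph{light} otherwise. Subsets of light sets are light.

We run the two procedures below. Each lists only $k$-colorable sets, and we output the listed sets that contain $W$.

\medskip\noindent\textbf{Heavy sets.}
For each small $T$, put $W_T=(W\cap N[T])\setminus T$, and skip $T$ unless $|W_T|\ge\delta'n$.
By induction, list the family $\A_1$ of $(k-1)$-colorable supersets of $W_T$.
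Let $\A_2$ consist of the sets $W_T\cup I$ with $I\subseteq V\setminus W_T$ independent.
List all unions $A_1\cup A_2$ by applying Lemma~\ref{lem:union} to the convex family of all supersets of $W_T$.
Each union has the form $A_1\cup I$, so it is $k$-colorable. The total time is
\[
2^{\eps'n/2}\cdot O^*\bigl(2^{(1-\eps')n}+2^{(1-\delta')n}\bigr)=O^*\bigl(2^{(1-\eps'/2)n}\bigr).
\]

Let $S\supseteq W$ be heavy and $k$-colorable. Fix a $k$-coloring of $S$, take a small subset of $S$ that dominates $W$, and split it by color.
One of the $k$ parts, say $T$, dominates at least $\delta n/k$ vertices of $W$. Hence
\[
|W_T|\ge\delta n/k-\tau n\ge\delta'n.
\]
Let $I$ be the color class containing $T$. Every vertex of $W_T$ has a neighbor in $I$, so $W_T\subseteq S\setminus I$.
Thus $S\setminus I\in\A_1$ and $W_T\cup I\in\A_2$, and their union $S$ is listed.

\medskip\noindent\textbf{Light sets.}
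Let
\[
\F=\{X\subseteq V:\ X\text{ dominates }W\text{ and }X\cup W\text{ is light}\}.
\]
The first condition passes to supersets and the second to subsets, so $\F$ is convex.
Its members are light and dominate $W$, so $|\F|\le2^{(1-\gamma)n}$ by Lemma~\ref{lem:count}.

To construct $\F$, first find the light supersets of $W$ by checking every superset against every small set. This takes $O^*(2^{(1-\delta)n}2^{\eps'n/2})\le O^*(2^{(1-\eps'/2)n})$ time.
Then search downward from these sets, deleting one vertex at a time, keeping only sets that dominate $W$, and expanding no set twice.
The search stays in $\F$ and reaches each $X\in\F$ from $X\cup W$, so it lists $\F$ in $O^*(|\F|)$ time.
Now apply Lemma~\ref{lem:union} to list the members of $\F$ that are unions of $k$ independent members of $\F$.

Let $S\supseteq W$ be light and $k$-colorable, so in particular $S\in\F$.
Extend each color class to a maximal independent subset of $S$.
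Such a subset dominates $S$, and hence $W$, so it belongs to $\F$.
These $k$ sets have union $S$, so $S$ is listed.

\medskip
Every $k$-colorable superset of $W$ is therefore output, and we may take $\eps=\min(\eps'/2,\gamma)$.
\end{proof}

\subsection{From $k$-coloring to $(\alpha,\Delta)$-bounded graphs}\label{sec:chi}

The last step is the standard one, also used in~\cite{GKM,Z21}.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Round $\Delta$ down to an integer. Test $k$-colorability for $k=1,\dots,\Delta$ by Theorem~\ref{thm:k}, and return the first $k$ that succeeds.
If none does, then $\chi(G)\ge\Delta+1$. Let $D$ be the set of vertices of degree at most $\Delta$.
With at least $\Delta+1$ colors available, any coloring of $G-D$ extends greedily to $D$. Hence $\chi(G)=\max(\Delta+1,\chi(G-D))$.
Lemma~\ref{lem:union} computes $\chi(G-D)$ in $O^*(2^{(1-\alpha)n})$ time.
\end{proof}

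\subsection{On finding a coloring}
Theorem~\ref{thm:k} and the $O^*(2^n)$ algorithm apply to all graphs, so the usual self-reduction makes them, and hence Theorem~\ref{thm:bounded}, return colorings.
Add edges for as long as the graph stays $k$-colorable. The result is a complete multipartite graph with at most $k$ parts, and these are the color classes.

\section{Counting Lemma for Dominating Sets}\label{sec:count}

We try to build a small dominating subset of a random set greedily, looking only at vertices that would make much progress.
If this fails, many undominated vertices are left with small, disjoint, unexamined neighborhoods, and the random set is unlikely to meet them all.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Call $X\subseteq V$ \emph{bad} if it dominates $W$ but no subset of it of size at most $\tau n$ does.
Let $X$ be uniformly random, and let $d=\lceil2/\tau\rceil$.
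We maintain a set $U$ of unexamined vertices, a set $T\subseteq X$, and $R=W\setminus N[T]$. Initially $U=V$ and $T=\emptyset$.
While some $u\in U$ has $|N[u]\cap R|\ge d$, remove the first such $u$ from $U$, and add it to $T$ if $u\in X$.

At the end $T=X\setminus U$. Also $|T|\le n/d$, since each addition to $T$ removes at least $d$ vertices from $R$.
Condition on the run of the process. This fixes $U$, $T$ and $R$, and leaves $X\cap U$ a uniformly random subset of $U$.

Suppose that $|R|\le n/d$. If $X$ dominates $W$, then so does $T$ together with one vertex of $X\cap N[r]$ for each $r\in R$.
This subset has size at most $2n/d\le\tau n$, so $X$ is not bad.

Suppose that $|R|>n/d$. For $r\in R$ put $B_r=N[r]\cap U$. A bad $X$ meets every $B_r$, because $X\setminus U$ does not dominate $r$.
Since the process has stopped, each vertex lies in $B_r$ for fewer than $d$ indices $r$. So $\sum_{r\in R}|B_r|\le dn$, and at most $n/(2d)$ indices have $|B_r|>2d^2$.
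This leaves at least $n/(2d)$ indices with $|B_r|\le2d^2$.
Repeatedly pick one of them, and discard it along with all indices whose sets meet its set.
Each round discards at most $1+2d^2(d-1)\le2d^3$ indices, so we pick at least $n/(4d^4)$ indices whose sets are pairwise disjoint.
The set $X$ meets these sets independently, each with probability at most $1-2^{-2d^2}$.

In both cases the conditional probability that $X$ is bad is at most
\[
\bigl(1-2^{-2d^2}\bigr)^{n/(4d^4)}\le2^{-\gamma n},\qquad\text{where }\gamma=\frac{2^{-2d^2}}{4d^4}.
\]
Averaging over the runs proves the lemma.
\end{proof}

\section{List Coloring of $(\alpha,\Delta)$-bounded Graphs}\label{sec:list}

Here each vertex $v$ must receive a color from a list $L(v)$ of size at most $k$, and we may assume $k\ge2$.
As in~\cite{Z21}, we start with the case of disjoint neighborhoods.
We handle it by summing out isolated vertices, a saving close to the ``families with infants'' of~\cite{GKM}.

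\begin{lemma}\label{lem:disjoint}
Given a set $M$ of vertices of degree at most $\Delta$ whose closed neighborhoods are pairwise disjoint, we can decide list colorability in $O^*(2^{n-|M|/2^{\Delta+1}})$ time.
\end{lemma}

\begin{proof}
For each of the at most $kn$ colors $c$, let $a_c(X)$ count the independent subsets of $\{v\in X:c\in L(v)\}$.
By~\eqref{eq:ie}, the graph is list colorable if and only if
\[
\Sigma=\sum_{X\subseteq V}(-1)^{n-|X|}\prod_c a_c(X)
\]
is positive. Call $X$ \emph{reduced} if $X\cap N[w]\ne\{w\}$ for every $w\in M$.
These conditions concern disjoint sets of vertices, so the reduced sets are easy to list, and their number is
$2^n\prod_{w\in M}(1-2^{-|N[w]|})\le2^{n-|M|/2^{\Delta+1}}$.

Every vertex set is uniquely $X\cup Y$ with $X$ reduced and $Y\subseteq M\setminus N[X]$: take $Y$ to be the vertices of $M$ that are isolated in it.
An isolated vertex $w$ doubles $a_c$ if $c\in L(w)$, and otherwise leaves it unchanged. Summing over $Y$ gives
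\[
\Sigma=\sum_{X\text{ reduced}}(-1)^{n-|X|}\prod_c a_c(X)\prod_{w\in M\setminus N[X]}\bigl(1-2^{|L(w)|}\bigr).
\]
Compute $a_c$ on the reduced sets in order of size, using $a_c(\emptyset)=1$ and, for any $v\in X$,
\[
a_c(X)=a_c(X\setminus\{v\})+\mathbf 1_{c\in L(v)}\,a_c(X\setminus N[v]).
\]
The doubling rule recovers each value on the right from the value at a smaller reduced set.
\end{proof}

In place of the removal lemma of~\cite{Z21}, we use the dichotomy from the proof of the Erd\H{o}s--Rado sunflower lemma~\cite{ER}: either many neighborhoods are disjoint, or a few vertices meet all the nonempty ones.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Round $\Delta$ down to an integer, and greedily choose an independent set $W$ of at least $\alpha n/(\Delta+1)$ vertices of degree at most $\Delta$.
We show by induction on $\Delta$ that, given any independent set $W$ with degrees at most $\Delta$, list colorability can be decided in $O^*(2^{n-\eta_\Delta|W|})$ time, where
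\[
\eta_0=\frac12,\qquad \eta_\Delta=\frac{\eta_{\Delta-1}}{2^{\Delta+2}\,\Delta\log k}.
\]
For $\Delta=0$, apply Lemma~\ref{lem:disjoint} with $M=W$.
For $\Delta\ge1$, let $M$ be a maximal subset of $W$ with pairwise disjoint closed neighborhoods.
If $|M|\ge2^{\Delta+1}\eta_\Delta|W|$, apply Lemma~\ref{lem:disjoint} again.

Otherwise let $H=N[M]\setminus M$, which is disjoint from $W$.
Try each of the at most $k^{\Delta|M|}\le2^{\eta_{\Delta-1}|W|/2}$ list colorings of $H$. For each one, delete $H$ and remove from every remaining list the colors of the deleted neighbors.
The vertices of $M$ lose all their neighbors. By maximality, every other vertex of $W$ loses at least one.
So the degrees in $W$ are now at most $\Delta-1$, and by induction the total time is $O^*(2^{n-\eta_{\Delta-1}|W|/2})$. This suffices, as $\eta_\Delta\le\eta_{\Delta-1}/2$.
\end{proof}

Section~\ref{sec:chi} tests $k$-colorability only on the input graph and only for $k\le\Delta$.
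We may therefore use this algorithm there instead of Theorem~\ref{thm:k}, which proves Theorem~\ref{thm:bounded} with $\eps=\alpha\cdot2^{-O(\Delta^2)}$ for $\Delta\ge1$.

\section{Conclusions and Open Problems}\label{sec:open}

Asking for all $k$-colorable supersets of a large set allows us to remove one color at a time, so five and six colors need no special treatment.
The price is a tiny constant: every level of the induction costs an exponential, and the resulting $1/\eps_k$ grows like a tower in $k$.
Sharpening Lemma~\ref{lem:count} cannot avoid this.
If $W=V$ and $G$ is a disjoint union of cliques of size $r<1/\tau$, then a $(1-2^{-r})^{n/r}$ fraction of all sets are dominating, and none of them is small.

\begin{open}
Is there an equally elementary proof of Theorem~\ref{thm:k} with $\eps_k\ge2^{-\mathrm{poly}(k)}$?
\end{open}

The randomized algorithm of~\cite{Z26} also solves $k$-list-coloring of arbitrary graphs over an unbounded palette, which our results do not cover.

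\begin{open}
Does Theorem~\ref{thm:supersets} have a similarly short analogue for lists of size $k$ over an unbounded palette?
\end{open}

\end{document}
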